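# Context-Gated Associative Retrieval at Any Coupling: Sharp Thresholds and Global Convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

A context-gated associative memory couples a softmax retrieval layer to gates driven by external context. Its retrieval state is known to be unique when a spectral norm of the feedback is small, a condition that ignores the context and excludes strong coupling. We give an explicit criterion that applies at every coupling strength. It guarantees a unique fixed point that assigns probability above $1-\epsilon$ to the target and attracts every trajectory. The criterion has one term for each competing memory, and every coefficient is optimal in every network. We also find the necessary and sufficient coupling condition for uniqueness under all inputs, together with the exact worst-case convergence rate. The critical coupling can exceed the best spectral bound by a factor linear in the number of memories. For well-spread overcomplete memory banks at strong coupling, we locate the transition to uniqueness for every input up to a vanishing error. The convergence results cover the full four-layer network with arbitrary time constants.

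## 1 Introduction

Since Hopfield (1982), associative recall has been modeled as the descent of an energy toward a stored pattern. Dense associative memories (Krotov and Hopfield, 2016) and modern Hopfield networks (Ramsauer et al., 2021) raised the capacity of this model and tied it to attention. In these networks, the initial state decides which memory is recalled.

Choraria et al. (2026) added a gate circuit through which context can influence that decision. Their main theorem reduces the equilibria of the gate-retrieval subsystem to

$$p=\operatorname{softmax}\big(\beta(b+\lambda A^{-1}u+\lambda^2A^{-1}p)\big).\tag{1}$$

Here $b$ is the query evidence, $u$ the context drive, $\lambda$ the coupling and $A\succ0$ the gate operator. They prove uniqueness when $\beta\lambda^2<2\lambda_{\min}(A)$, and leave convergence from arbitrary initial states open. Wang (2026) obtained a sharper spectral test for general equations of this form.

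Neither test involves the input. Both must therefore fail as soon as the feedback is strong enough to hold two memories for some input, which is the regime in which the network acts as a memory. We ask how much context is needed there to remove every competing state. Our contributions are as follows.

1. **Sharp Retrieval at Any Coupling:** We give an explicit condition on the input under which the target is retrieved from every initial state. None of its coefficients can be lowered (Theorem 3.2).
2. **Exact Critical Coupling and Rate:** Uniqueness holds for all inputs if and only if a squared diameter is at most $4$. The same diameter, computed for a shifted operator, gives the optimal convergence rate (Theorem 3.4).
3. **A Two-Sided Threshold for Each Input:** For nearly equidistant memories, the gap between the two strongest memories decides uniqueness outside an explicit window (Theorem 3.5 and Corollary 3.6).
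4. **Global Convergence:** Every trajectory converges, with no separation of timescales and no bound on the coupling (Theorem 3.1).

## 2 Related Work

**Softmax Fixed Points.** For $p=\operatorname{softmax}(\beta(h+Kp))$ with symmetric $K$, Wang (2026, Theorem 3) proves uniqueness when $\beta\lambda_{\max}(\Pi K\Pi)<2$, where $\Pi$ projects onto $\mathbf 1^\perp$. This is the strongest earlier criterion we know for (1). Its constant is attained with two memories, but it is not the threshold of a general network. Schimmenti and Ciarchi (2026) study the local stability and bifurcations of such fixed points. Our results concern the whole set of fixed points.

**Gaussian Mixtures & Mean-Field Models.** Solutions of (1) correspond to critical points of a Gaussian mixture with common covariance. This correspondence and its free energy are standard (Neal and Hinton, 1998; Carreira-Perpiñán, 2007; Okahara and Kobayashi, 2026). The function $\ell$ below is the classical two-component bimodality threshold (Robertson and Fryer, 1969; Ray and Lindsay, 2005). Aprausheva and Sorokin (2004) give sufficient conditions for unimodality with more components, and Külske and Meißner (2020) describe the three-state Potts model in general fields. Our new step is to show that the two-component thresholds combine additively, without loss, for any number of components in any geometry.

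**Dynamics of Associative Memories.** Energy descent for layered memories is due to Krotov (2021). We obtain convergence from it by the standard Łojasiewicz method (Absil et al., 2005). Centorrino et al. (2023) derive contraction rates for symmetric networks with coordinatewise activations. Betteti et al. (2025) study a different model in which inputs reshape the synapses.

## 3 Theory

### 3.1 Construction

#### 3.1.1 Evolution Equations

Let $Z=[\zeta^1,\dots,\zeta^N]$ hold $N\ge2$ unit-norm memories in $\mathbb R^d$. Put $G=Z^\top Z$ and $A=(1-\alpha)I+\alpha G$. The network of Choraria et al. has context $c$, gates $s$, retrieval logits $r$ and query $q$:

$$\tau_c\dot c=W^\top s-c,\qquad \tau_s\dot s=Wc-As+\lambda p,\qquad \tau_r\dot r=\lambda s+Z^\top q-r,\qquad \tau_q\dot q=Zp-q,$$

where $p=\operatorname{softmax}(\beta r)$ and $\beta>0$. Their main theorem holds $c$ and $q$ fixed, with $u=Wc$ and $b=Z^\top q$. We treat this subsystem and the full network as instances of

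$$T\dot y=f-My+Bp,\qquad \tau_r\dot r=b+B^\top y-r.\tag{2}$$

The vector $y$ collects the linear neurons, and $T$ is their positive diagonal matrix of time constants. The pair $(f,b)$ is a constant *input*. **We assume throughout that $M$ is symmetric positive definite.**

Define $K=B^\top M^{-1}B\succeq0$ and $h=b+B^\top M^{-1}f$. Fixed points of (2) correspond one-to-one to solutions of

$$p=\Phi(p):=\operatorname{softmax}(\beta(h+Kp)),\tag{3}$$

through $y=M^{-1}(f+Bp)$ and $r=h+Kp$.

**(i) Gate-retrieval subsystem.** Here $y=s$, $M=A$, $B=\lambda I$ and $f=u$. Thus $K=\lambda^2A^{-1}$, and (3) is (1). For $\lambda>0$ and any fixed query, varying $u$ produces every $h\in\mathbb R^N$.

**(ii) Full network.** Here $y=(c,s,q)$, the input represents any sustained external drive, and

$$M=\begin{pmatrix}I&-W^\top&0\\-W&A&0\\0&0&I\end{pmatrix},\qquad B=\begin{pmatrix}0\\ \lambda I\\ Z\end{pmatrix}.$$

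The standing assumption is $A\succ WW^\top$, and $K=\lambda^2(A-WW^\top)^{-1}+G$.

#### 3.1.2 Distances and Evidence

The network determines the squared *feedback distances*

$$D_{ij}=\beta(e_i-e_j)^\top K(e_i-e_j),\qquad D_{\max}=\max_{i,j}D_{ij}.$$

The input determines the *evidence* and the *evidence gaps*

$$v_i=\beta\big(h_i+\tfrac12K_{ii}\big),\qquad \Gamma_{ij}=v_i-v_j.$$

Equivalently, $\Gamma_{ij}$ is the difference between coordinates $i$ and $j$ of $\beta(h+Kp)$ when $p$ is split evenly between those two memories.

For $0<\epsilon\le\frac12$, define

$$g(a,D)=\log\frac a{1-a}+\Big(\frac12-a\Big)D,\qquad \ell_\epsilon(D)=\max_{0<a\le1-\epsilon}g(a,D),\qquad \ell=\ell_{1/2}.$$

These functions are explicit (Appendix A). We have $\ell(D)=0$ for $D\le4$, and

$$\ell(D)=\tfrac12\sqrt{D(D-4)}-2\operatorname{arccosh}\tfrac{\sqrt D}{2}\qquad(D>4).$$

Moreover,

$$\ell_\epsilon(D)=\max\Big\{\ell(D),\ \log\tfrac{1-\epsilon}{\epsilon}-\big(\tfrac12-\epsilon\big)D\Big\}.\tag{4}$$

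### 3.2 Analysis

We first reduce the long-run behavior of the network to the solutions of (3).

**Theorem 3.1 (Global Convergence).** *For every input and all positive time constants, every trajectory of (2) converges to a fixed point.*

The proof is in Appendix B.1. It follows that a unique fixed point attracts every trajectory. Our main result says when the input makes this happen at the intended memory.

**Theorem 3.2 (Sharp Self-Consistent Retrieval).** *Fix a target $\mu$ and $0<\epsilon\le\frac12$, and let*

$$S=\sum_{\nu\ne\mu}\exp\big(\ell_\epsilon(D_{\mu\nu})-\Gamma_{\mu\nu}\big).$$

***(i) Retrieval.*** *If $S<1$, then (2) has exactly one fixed point. It is globally asymptotically stable and satisfies $p^*_\mu>1-\epsilon$.*

***(ii) Optimality.*** *Let $\theta_\nu\ge0$ for $\nu\ne\mu$, and suppose $\theta_j<e^{\ell_\epsilon(D_{\mu j})}$ for some $j$. Then some input satisfies $\sum_{\nu\ne\mu}\theta_\nu e^{-\Gamma_{\mu\nu}}<1$ and yet has a fixed point with $p_\mu<1-\epsilon$.*

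*If also $D_{\mu j}>4$ and $\theta_j<e^{\ell(D_{\mu j})}$, this input can be chosen to have at least two fixed points, one of which is asymptotically stable with $p_j>\frac12$.*

***(iii) Retrieval time.*** *If the linear neurons are held at equilibrium, so that $\tau_r\dot r=h+Kp-r$, then*

$$\tau_r\frac{d}{dt}\log\frac{p_\mu}{1-p_\mu}\ \ge\ \log\frac1S\qquad\text{whenever }p_\mu\le1-\epsilon.$$

The proof, in Appendix B.2, does not use a contraction. It shows that the free energy decreases along every ray toward the target while $p_\mu\le1-\epsilon$. A second estimate shows that every fixed point beyond that level is stable, which forces uniqueness.

By (i) and (ii), a rule $\sum_\nu\theta_\nu e^{-\Gamma_{\mu\nu}}<1$ guarantees retrieval **if and only if** $\theta_\nu\ge e^{\ell_\epsilon(D_{\mu\nu})}$ for every $\nu$. This holds for each network, and there is no restriction on $\lambda$. By (iii), if $S<1$, the reduced dynamics started from the uniform state reach $p_\mu=1-\epsilon$ within time

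$$\tau_r\,\frac{\log\big((N-1)(1-\epsilon)/\epsilon\big)}{\log(1/S)}.$$

For the subsystem at $\lambda=0$, the condition $S<1$ follows from $\min_\nu\Gamma_{\mu\nu}>\log\frac{(N-1)(1-\epsilon)}{\epsilon}$. This is the threshold in the separation theorem of Choraria et al. For $\lambda>0$, their separation gap involves the unknown gate state, whereas $S$ depends only on the network and the input.

The two terms of (4) describe opposite effects of feedback. It amplifies the leading memory, and it also lets a wrong memory sustain itself. Balancing them gives an optimal feedback strength.

**Corollary 3.3 (Optimal Feedback).** *Let $L=\log\frac{1-\epsilon}\epsilon$. As $\epsilon\to0$, the function $\ell_\epsilon$ is minimized at $D=L+\log L+1+o(1)$, and its minimum is $\frac12(L-\log L-1)+o(1)$.*

Since $\ell_\epsilon(0)=L$, feedback can asymptotically halve the evidence gap needed against a competitor, and can do no better. The proof is in Appendix B.3.

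We next determine when uniqueness needs no help from the input. Let $\rho_0=\lambda_{\min}(T^{-1}M)$. For $0\le\rho<\rho_0$, let $D_{\max}(\rho)$ be $D_{\max}$ computed from $K_\rho=B^\top(M-\rho T)^{-1}B$ in place of $K$.

**Theorem 3.4 (Critical Coupling and Rate).**

***(i) Threshold.*** *The fixed point is unique for every input if and only if $D_{\max}\le4$. For the gate-retrieval subsystem, this reads*

$$\beta\lambda^2\max_{i,j}\,(e_i-e_j)^\top A^{-1}(e_i-e_j)\le4.$$

***(ii) Rate.*** *Suppose $D_{\max}<4$ and $B$ has full column rank, as it does in both networks when $\lambda>0$. Let*

$$\rho^*=\sup\{\rho\in[0,\rho_0):\ D_{\max}(\rho)\le4(1-\tau_r\rho)\}>0.$$

*For each $0\le\rho<\rho^*$, there is a norm in which the distance between any two trajectories with the same input shrinks at least by the factor $e^{-\rho t}$. For each $\rho>\rho^*$, some input has a fixed point whose Jacobian has an eigenvalue with real part above $-\rho$.*

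The proof is in Appendix B.4. For the subsystem,

$$D_{\max}\le2\beta\lambda_{\max}(\Pi K\Pi)\le\frac{2\beta\lambda^2}{\lambda_{\min}(A)},$$

so part (i) contains both earlier criteria.

The improvement can be of order $N$. Let $N\ge4$ be even, and let $\phi\perp\mathbf 1$ have entries $\pm N^{-1/2}$. Take the Gram matrix $G=\frac N{N-1}(I-\phi\phi^\top)$ and $\alpha=1-1/N$. Then $A$ has eigenvalue $1/N$ on $\phi$ and eigenvalues above $1$ on $\phi^\perp$. Both spectral tests require $\beta\lambda^2<2/N$. However, $(\phi_i-\phi_j)^2\le4/N$ gives $D_{\max}\le6\beta\lambda^2$, so uniqueness holds for all $\beta\lambda^2\le2/3$.

The sharpness in Theorem 3.2 concerns the worst input allowed by a rule. When the feedback distances are nearly equal, we can give a converse for each individual input.

**Theorem 3.5 (Two-Sided Threshold).** *Suppose $0\le D_-\le D_{ij}\le D_+$ for all $i\ne j$. Let $\mu$ and $\nu$ have the largest and second-largest evidence, and put $\Gamma=\Gamma_{\mu\nu}$.*

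***(i) Unique recall.*** *If $e^\Gamma>e^{\ell(D_+)}+(N-2)e^{(D_+-D_-)/2}$, there is exactly one fixed point, and $p^*_\mu>\frac12$.*

***(ii) Coexistence.*** *If $D_->4$ and $e^\Gamma\le e^{\ell(D_-)}-(N-2)$, there is a fixed point with $p_\mu>\frac12$ and another with $p_\nu>\frac12$.*

The proof is in Appendix B.5. For equal distances $D>4$, the transition lies within $N-2$ of $e^\Gamma=e^{\ell(D)}$, whatever the evidence for the remaining memories. Near-equal distances arise automatically in well-spread overcomplete banks.

**Corollary 3.6 (Overcomplete Memories).** *Consider the gate-retrieval subsystem with $0\le\alpha<1$ and $ZZ^\top\succeq\omega I$, where $\omega>2$. Put $\kappa=\beta\lambda^2/(1-\alpha)$. Then Theorem 3.5 applies with $D_+=2\kappa$ and $D_-=2\kappa(1-2/\omega)$.*

*If $\kappa\to\infty$, $\kappa/\omega\to0$ and $N\kappa e^{-\kappa}\to0$, then the transition from coexistence to unique recall occurs at*

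$$\Gamma=\kappa-\log(2\kappa)-1+o(1),$$

*uniformly over inputs.*

For a tight frame, $\omega=N/d$. The corollary then covers, for example, $2\log N\le\kappa\ll N/d$ as $N\to\infty$. The proof is in Appendix B.6.

## 4 Connection to Transformers

In their language-model study, Choraria et al. set $\alpha=0$ and omit the $\lambda^2$ term. This leaves the first-order score $h_i=\langle\zeta^i,q\rangle+\lambda\langle\zeta^i,\bar c\rangle$ for a context vector $\bar c$. Our results say when that omission is harmless within the model.

At $\alpha=0$ we have $K=\lambda^2I$, so $D_{ij}=2\beta\lambda^2$ for $i\ne j$ and $\Gamma_{ij}=\beta(h_i-h_j)$. If $\beta\lambda^2\le2$, the fixed point is always unique. If $\beta\lambda^2>2$, Theorem 3.5 gives two cases.

- When $e^\Gamma>e^{\ell(2\beta\lambda^2)}+N-2$, the top first-order memory is recalled from every initial state.
- When $e^\Gamma\le e^{\ell(2\beta\lambda^2)}-(N-2)$, the runner-up also holds a fixed point, so the first-order score does not determine the outcome.

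These are statements about the associative memory. We make no empirical claim about transformers.

## 5 Discussion

Uniqueness in context-gated retrieval is governed by pairwise feedback distances. When all of them satisfy $D_{ij}\le4$, every input has one globally attracting state. Beyond that point, the input can still enforce uniqueness, and the sharp price of each competitor is its two-memory threshold.

Through the correspondence in Appendix A, Theorem 3.2 also gives a result on mixtures. In any dimension, $\sum_iw_i\,\mathcal N(x_i,I)$ has exactly one critical point whenever

$$w_\mu>\sum_{\nu\ne\mu}e^{\ell(\|x_\mu-x_\nu\|^2)}\,w_\nu\qquad\text{for some }\mu.$$

**Limitations and Future Work.** For general geometry, $S<1$ is the best rule of its form, but it is not necessary for every individual input. The explicit retrieval time assumes equilibrated linear neurons. With arbitrary time constants and $D_{\max}\ge4$, we prove convergence without an explicit rate. All results assume $M\succ0$, which excludes supercritical gates. Unlike Wang's contraction theorems, they do not cover nonsymmetric feedback or several softmax layers.

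## Appendix A Primer: Free Energy and Gaussian Mixtures

### A.1 Geometry of the Fixed Points

Choose vectors $x_i$ with $\langle x_i,x_j\rangle=\beta K_{ij}$, so that $D_{ij}=\|x_i-x_j\|^2$. Put $w_i=e^{v_i}$. For a probability vector $p$, define

$$m(p)=\sum_ip_ix_i,\qquad \Lambda(p)=\sum_ip_i\big(x_i-m(p)\big)\big(x_i-m(p)\big)^\top,\qquad C(p)=\operatorname{diag}(p)-pp^\top.$$

Completing the square gives

$$\Phi(p)_i\ \propto\ w_i\exp\big(-\tfrac12\|x_i-m(p)\|^2\big).\tag{5}$$

Hence $p\mapsto m(p)$ is a bijection from the fixed points of $\Phi$ to the critical points of $m\mapsto\sum_iw_ie^{-\|x_i-m\|^2/2}$.

The fixed points are also the critical points, in the open simplex, of the free energy

$$F(p)=\sum_ip_i\log p_i-\beta h^\top p-\tfrac\beta2p^\top Kp=\sum_ip_i(\log p_i-v_i)+\tfrac12\operatorname{tr}\Lambda(p).$$

Since $t\log t$ has slope $-\infty$ at zero, every global minimizer of $F$ is interior and is therefore a fixed point. Conversely, any interior $p$ is a fixed point for the input with $h=\beta^{-1}\log p-Kp$.

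### A.2 The Threshold Function

We have $\partial_ag=1/(a(1-a))-D$ and $g(\frac12,D)=0$. For $D\le4$, the function $g$ increases in $a$. For $D>4$, put

$$a_D=\tfrac12\big(1-\sqrt{1-4/D}\big).$$

Then $g$ increases on $(0,a_D)$, decreases on $(a_D,1-a_D)$, and increases afterwards. Thus $\ell(D)=g(a_D,D)>0$. This gives the closed form for $\ell$ and equation (4). In particular, $\ell_\epsilon\ge\ell\ge0$.

The function $\ell$ is a maximum of affine functions with slopes in $[0,\frac12]$, so it is nondecreasing and $\frac12$-Lipschitz. Finally, $a_D=1/D+O(D^{-2})$ gives

$$\ell(D)=\tfrac D2-\log D-1+O(1/D)\qquad(D\to\infty).\tag{6}$$

## Appendix B Theoretical Proofs

### B.1 Proof of Theorem 3.1

We use Theorem 2.2 of Absil et al. (2005). Let $E$ be real analytic and let $z(t)$ be a bounded $C^1$ curve. Suppose that $\dot E\le-\delta\|\nabla E\|\|\dot z\|$ for some $\delta>0$, and that $\dot E=0$ implies $\dot z=0$. Then $z(t)$ converges.

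*Proof.* The matrix $T^{-1}M$ has positive eigenvalues and $p$ is bounded. Hence $y$ is bounded, and so is $r$.

Since $p$ depends only on $\Pi r$, the variable $z=(y,\Pi r)$ obeys an autonomous equation. Define the analytic function

$$E(z)=\tfrac12y^\top My-f^\top y-p^\top(b+B^\top y)+\beta^{-1}\sum_ip_i\log p_i.$$

Then $\nabla_yE=-T\dot y$. The partial derivative of $E$ in $p$ equals $-\tau_r\dot r$ plus a multiple of $\mathbf 1$. The softmax Jacobian is $\beta C(p)$, which annihilates $\mathbf 1$. Therefore

$$\nabla E=-\begin{pmatrix}T&0\\0&\beta\tau_rC(p)\end{pmatrix}\dot z.\tag{7}$$

For $x\perp\mathbf 1$,

$$x^\top C(p)x=\min_{t\in\mathbb R}\sum_ip_i(x_i-t)^2\ge\big(\min_ip_i\big)\|x\|^2.$$

Along a bounded trajectory, $\min_ip_i$ is bounded away from zero. The matrix in (7) is thus bounded and uniformly positive definite on the space where $z$ lives. The cited theorem applies, and $z(t)$ converges.

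The mean of $r$ solves a stable scalar linear equation whose forcing converges, so it converges too. The limit of a trajectory of an autonomous system is a fixed point. ∎

**Lemma B.1.** *A fixed point with $\operatorname{tr}\Lambda(p)<1$ is asymptotically stable. If all fixed points satisfy this inequality, there is exactly one.*

*Proof.* For nonzero $\delta\perp\mathbf 1$, the Cauchy–Schwarz inequality gives

$$\Big\|\sum_i\delta_ix_i\Big\|^2=\Big\|\sum_i\delta_i\big(x_i-m(p)\big)\Big\|^2\le\operatorname{tr}\Lambda(p)\sum_i\frac{\delta_i^2}{p_i}.$$

So the Hessian form of $F$, namely $\sum_i\delta_i^2/p_i-\|\sum_i\delta_ix_i\|^2$, is positive definite.

Write $\|x\|_M^2=x^\top Mx$. Completing the square yields

$$E=\tfrac12\|y-M^{-1}(f+Bp)\|_M^2+\beta^{-1}F(p)+\text{const}.$$

The map $\Pi r\mapsto p$ is a diffeomorphism onto the open simplex. Hence the fixed point is a nondegenerate local minimum of $E$. By (7), $E$ is a strict Lyapunov function near it. The mean of $r$ follows through its stable linear equation, which proves asymptotic stability.

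If all fixed points are asymptotically stable, their basins are open and disjoint. By Theorem 3.1, these basins cover the connected state space. There is therefore exactly one. ∎

### B.2 Proof of Theorem 3.2

Write an interior $p$ as $p=ae_\mu+\bar a\pi$, where $\bar a=1-a$ and $\pi$ is a probability vector on the competitors. Sums involving $\pi$ run over $\nu\ne\mu$. Define

$$\bar x=\sum_\nu\pi_\nu x_\nu,\qquad \xi=\|x_\mu-\bar x\|^2,\qquad \sigma^2=\sum_\nu\pi_\nu\|x_\nu-\bar x\|^2,\qquad R=\sum_\nu\pi_\nu(\log\pi_\nu+\Gamma_{\mu\nu}).$$

The variance decomposition gives

$$\sum_\nu\pi_\nu D_{\mu\nu}=\xi+\sigma^2,\qquad \operatorname{tr}\Lambda(p)=\bar a(a\xi+\sigma^2).$$

It follows that

$$F=a\log a+\bar a\log\bar a+\bar aR-v_\mu+\tfrac12\bar a(a\xi+\sigma^2).$$

Differentiating with $\pi$ fixed, and using that $g$ is affine in $D$, we obtain the key identity

$$\partial_aF=\log\frac a{\bar a}-R-\tfrac12\big((a-\bar a)\xi+\sigma^2\big)=\sum_\nu\pi_\nu\,g(a,D_{\mu\nu})-R-\bar a\sigma^2.\tag{8}$$

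For any real numbers $\gamma_\nu$, Jensen's inequality gives

$$\sum_\nu\pi_\nu\gamma_\nu-R=\sum_\nu\pi_\nu\log\frac{e^{\gamma_\nu-\Gamma_{\mu\nu}}}{\pi_\nu}\le\log\sum_\nu e^{\gamma_\nu-\Gamma_{\mu\nu}}.\tag{9}$$

**Lemma B.2.** *If $\sum_{\nu\ne\mu}e^{-\Gamma_{\mu\nu}}\le1$, then every fixed point with $p_\mu>\frac12$ satisfies $\operatorname{tr}\Lambda(p)<1$.*

*Proof.* Taking $\gamma=0$ in (9) shows that $R\ge0$. At a fixed point, $\partial_aF=0$. Since $0<(a-\bar a)/a\le1$, identity (8) gives

$$\log\frac a{\bar a}\ \ge\ \tfrac12\big((a-\bar a)\xi+\sigma^2\big)\ \ge\ \frac{a-\bar a}{2a}(a\xi+\sigma^2)\ =\ \frac{a-\bar a}{2a\bar a}\operatorname{tr}\Lambda(p).$$

On the other hand, $\log t<\frac12(t-1/t)$ for $t>1$. With $t=a/\bar a$ and $a+\bar a=1$, this says

$$\log\frac a{\bar a}<\frac{a-\bar a}{2a\bar a}.$$

The two bounds prove the lemma. ∎

**Part (i).** If $a\le1-\epsilon$, then $g(a,D_{\mu\nu})\le\ell_\epsilon(D_{\mu\nu})$ for every $\nu$. Equations (8) and (9), with $\gamma_\nu=\ell_\epsilon(D_{\mu\nu})$, give

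$$\partial_aF\le\log S\qquad\text{whenever }a\le1-\epsilon.\tag{10}$$

If $S<1$, every fixed point must therefore have $a>1-\epsilon\ge\frac12$. Also $\sum_\nu e^{-\Gamma_{\mu\nu}}\le S<1$, because $\ell_\epsilon\ge0$. Lemmas B.2 and B.1 give uniqueness and asymptotic stability. Theorem 3.1 gives global attraction.

**Part (ii).** Write $D=D_{\mu j}$. By continuity, we can choose $a<1-\epsilon$ with $e^{g(a,D)}>\theta_j$. For small $\delta>0$, put

$$p^\delta=(1-\delta)(ae_\mu+\bar ae_j)+\tfrac\delta N\mathbf 1,$$

and choose an input that makes $p^\delta$ a fixed point. By (5), its weights satisfy $w_i\propto p_i^\delta\exp(\frac12\|x_i-m(p^\delta)\|^2)$. As $\delta\to0$,

$$\Gamma_{\mu j}\to\log\frac a{\bar a}+\tfrac12(\bar a^2-a^2)D=g(a,D),\qquad \Gamma_{\mu\nu}\to\infty\quad(\nu\ne\mu,j).$$

Thus, for small $\delta$, both $\sum_\nu\theta_\nu e^{-\Gamma_{\mu\nu}}<1$ and $p^\delta_\mu<1-\epsilon$ hold.

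Now suppose $D>4$ and $\theta_j<e^{\ell(D)}$. Take $a<a_D$ close enough to $a_D$ that $e^{g(a,D)}>\max\{1,\theta_j\}$. Then

$$p_j^\delta\to\bar a>\tfrac12,\qquad \operatorname{tr}\Lambda(p^\delta)\to a\bar aD<1.$$

So $p^\delta$ is asymptotically stable for small $\delta$, by Lemma B.1. Let $\tilde p^\delta$ be $p^\delta$ with coordinates $\mu$ and $j$ exchanged. The two vectors have equal entropy, and both traces tend to $a\bar aD$. Hence

$$F(\tilde p^\delta)-F(p^\delta)\to-(\bar a-a)\,g(a,D)<0.$$

For small $\delta$, a global minimizer of $F$ is therefore a second fixed point.

**Part (iii).** Along the reduced dynamics, $\partial F/\partial p_i=-\beta\tau_r\dot r_i$ up to a term independent of $i$. Since $\log(a/\bar a)=\beta r_\mu-\log\sum_{\nu\ne\mu}e^{\beta r_\nu}$, we get

$$\tau_r\frac d{dt}\log\frac a{\bar a}=\beta\tau_r\Big(\dot r_\mu-\sum_\nu\pi_\nu\dot r_\nu\Big)=-\partial_aF.$$

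The claim follows from (10). ∎

### B.3 Proof of Corollary 3.3

For $\epsilon<\frac12$, the first term of the maximum in (4) is nondecreasing and the second is decreasing. The minimum occurs at their crossing point $D^*$.

Since $0\le\ell(D)\le D/2$, we have $L\le D^*\le L/(\frac12-\epsilon)$. Thus $D^*\to\infty$ and $\epsilon D^*\to0$. By (6), the crossing equation becomes

$$D^*-\log D^*-1=L+o(1).$$

This gives $D^*=L+\log L+1+o(1)$. The minimum value is $L-D^*/2+o(1)$, as claimed. ∎

### B.4 Proof of Theorem 3.4

**Part (i).** If some $D_{\mu j}>4$, Theorem 3.2(ii) with all $\theta_\nu=0$ supplies an input with two fixed points.

Conversely, let $D_{\max}\le4$, and suppose $p\ne p'$ are fixed points. Put $\delta=p-p'$. The vector $2\delta/\|\delta\|_1$ is a convex combination of vectors $e_i-e_j$. By (3) and the convexity of $x\mapsto x^\top Kx$,

$$\delta^\top(\log p-\log p')=\beta\,\delta^\top K\delta\le\tfrac14D_{\max}\|\delta\|_1^2\le\|\delta\|_1^2.$$

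The usual argument for Pinsker's inequality gives the opposite bound:

$$\delta^\top(\log p-\log p')=\int_0^1\sum_i\frac{\delta_i^2}{p_i'+t\delta_i}\,dt>\|\delta\|_1^2.$$

Indeed, the integrand is at least $\|\delta\|_1^2$ by Cauchy–Schwarz. Equality requires $p_i'+t\delta_i=|\delta_i|/\|\delta\|_1$ for all $i$, which holds for at most one $t$. This contradiction proves uniqueness.

**Part (ii), convergence.** The matrix $K_\rho$ is positive definite, continuous in $\rho$, and nondecreasing in the positive semidefinite order. Hence $\rho^*>0$, and every $0\le\rho<\rho^*$ satisfies

$$0<\tfrac14D_{\max}(\rho)\le k:=1-\tau_r\rho.$$

For a unit vector $n$, any two coordinates of $\sqrt\beta K_\rho^{1/2}n$ differ by at most $D_{\max}(\rho)^{1/2}$. A variance is at most a quarter of the squared range, so for every $p$,

$$0\preceq\beta K_\rho^{1/2}C(p)K_\rho^{1/2}\preceq\tfrac14D_{\max}(\rho)\,I.\tag{11}$$

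Let $\delta y,\delta r,\delta p$ be the differences between two trajectories. Put $X=\|\delta y\|_{M-\rho T}$ and $Y=\|\delta r\|_{K_\rho^{-1}}$. Integrating the softmax Jacobian along a segment and using (11) gives $\|\delta p\|_{K_\rho}\le kY$.

For every $x$, Cauchy–Schwarz gives $\delta y^\top Bx\le X\|x\|_{K_\rho}$. Taking $x=\delta p$ and then $x=K_\rho^{-1}\delta r$, we find

$$\delta y^\top B\,\delta p\le kXY,\qquad \delta y^\top BK_\rho^{-1}\delta r\le XY.$$

Define $V=\delta y^\top T\delta y+k\tau_rY^2$. By (2) and $k+\tau_r\rho=1$,

$$\tfrac12\dot V\le-X^2-\rho\,\delta y^\top T\delta y+2kXY-kY^2=-(X-kY)^2-\rho V.$$

So the norm $\sqrt V$ decays at least as fast as $e^{-\rho t}$.

**Part (ii), optimality.** Every interior $p$ is a fixed point for some input. The Jacobian of (2) there is

$$J(p)=\begin{pmatrix}-T^{-1}M&\beta T^{-1}BC(p)\\ B^\top/\tau_r&-I/\tau_r\end{pmatrix}.$$

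Fix $\rho>\rho^*$. If $\rho^*=\rho_0$, let $p\to e_1$. Then $J(p)$ tends to a block-triangular matrix with eigenvalue $-\rho_0>-\rho$, and the claim follows by continuity of the spectrum.

Otherwise, choose $\rho_1$ with $\rho^*<\rho_1<\min\{\rho,\rho_0\}$, and define

$$\psi(t,p)=\beta\lambda_{\max}\big(K_t^{1/2}C(p)K_t^{1/2}\big)-(1-\tau_rt).$$

For a pair $i,j$ attaining $D_{\max}(\rho_1)$,

$$\psi\big(\rho_1,\tfrac12(e_i+e_j)\big)=\tfrac14D_{\max}(\rho_1)-(1-\tau_r\rho_1)>0.$$

The inequality persists at a nearby interior $p$, while $\psi(0,p)<0$ by (11). Hence $\psi(t,p)=0$ for some $t\in(0,\rho_1)$. There is then a vector $x\ne0$ with $\beta K_tC(p)x=(1-\tau_rt)x$. Substitution shows that

$$\big(\beta(M-tT)^{-1}BC(p)x,\ x\big)$$

is an eigenvector of $J(p)$ with eigenvalue $-t>-\rho$. ∎

### B.5 Proof of Theorem 3.5

**Part (i).** Suppose a fixed point has $a=p_\mu\le\frac12$. Use the notation of Appendix B.2, and let $j$ maximize $\pi_j$. Then

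$$\sigma^2=\tfrac12\sum_{i,k}\pi_i\pi_kD_{ik}\ge\tfrac12D_-\Big(1-\sum_i\pi_i^2\Big)\ge\tfrac12D_-(1-\pi_j).$$

Apply (9) with $\gamma_j=0$ and $\gamma_i=-\bar aD_-/2$ for the other competitors. Since $\Gamma_{\mu i}\ge\Gamma$ for every $i\ne\mu$,

$$-R-\bar a\sigma^2\le-\Gamma+\log\big(1+(N-2)e^{-\bar aD_-/2}\big).$$

As $a\le\frac12$, we also have $g(a,D_{\mu i})\le g(a,D_+)$. Setting (8) equal to zero therefore yields

$$e^\Gamma\le e^{g(a,D_+)}+(N-2)\,e^{g(a,D_+)-\bar aD_-/2}.$$

Now $g(a,D_+)\le\ell(D_+)$, and $\log(a/\bar a)\le0$ gives

$$g(a,D_+)-\tfrac12\bar aD_-\le\tfrac12(D_+-D_-)-a\big(D_+-\tfrac12D_-\big)\le\tfrac12(D_+-D_-).$$

This contradicts the hypothesis, so every fixed point has $p_\mu>\frac12$. The hypothesis also implies $e^\Gamma>N-1$, and hence $\sum_{i\ne\mu}e^{-\Gamma_{\mu i}}<1$. Lemmas B.2 and B.1 finish part (i).

For part (ii) we use an invariant neighborhood of a memory, in the spirit of Ramsauer et al. (2021).

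**Lemma B.3.** *Suppose $D_{ki}\ge D>4$ for all $i\ne k$, and $\sum_{i\ne k}w_i\le e^{\ell(D)}w_k$. Then some fixed point has $p_k\ge1-a_D>\frac12$.*

*Proof.* Formula (5) is unchanged when all the $x_i$ are translated with $w$ fixed, so we may take $x_k=0$. Put $\delta=a_D\sqrt D$, and let $\Omega$ be the set of probability vectors with $\sum_ip_i\|x_i\|\le\delta$. This set is compact and convex, and it contains $e_k$.

Let $p\in\Omega$ and $p'=\Phi(p)$. Since $\|m(p)\|\le\delta$, formula (5) gives

$$\frac{p_i'}{p_k'}\le\frac{w_i}{w_k}\exp\big(-\tfrac12\|x_i\|^2+\delta\|x_i\|\big).$$

The function $\chi(t)=(t-\delta)e^{-t^2/2+\delta t}$ is positive and decreasing for $t\ge\delta+1$. We have

$$\sqrt D-\delta=(1-a_D)\sqrt D>1,\qquad \chi(\sqrt D)=\delta e^{-\ell(D)}.$$

Since $\|x_i\|\ge\sqrt D$ for $i\ne k$,

$$\frac1{p_k'}\sum_ip_i'\big(\|x_i\|-\delta\big)\le-\delta+\chi(\sqrt D)\sum_{i\ne k}\frac{w_i}{w_k}\le0.$$

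Thus $\Phi(\Omega)\subseteq\Omega$, and Brouwer's theorem gives a fixed point in $\Omega$. It satisfies $(1-p_k)\sqrt D\le\delta$, which is the claim. ∎

**Part (ii).** For both $k=\mu$ and $k=\nu$,

$$\sum_{i\ne k}\frac{w_i}{w_k}\le e^\Gamma+N-2\le e^{\ell(D_-)}.$$

Apply Lemma B.3 to each of them with $D=D_-$. ∎

### B.6 Proof of Corollary 3.6

The Woodbury identity gives

$$(1-\alpha)A^{-1}=I-Z^\top QZ,\qquad Q=\alpha\big((1-\alpha)I+\alpha ZZ^\top\big)^{-1}.$$

Here $0\preceq Q\preceq\omega^{-1}I$. Since $\|\zeta^i-\zeta^j\|^2\le4$, for $i\ne j$ we obtain

$$D_{ij}=\kappa\big(2-(\zeta^i-\zeta^j)^\top Q(\zeta^i-\zeta^j)\big)\in\big[2\kappa(1-2/\omega),\ 2\kappa\big].$$

In the stated limit, $D_+-D_-=4\kappa/\omega\to0$. The Lipschitz bound on $\ell$ and (6) then give

$$\ell(D_\pm)=\kappa-\log(2\kappa)-1+o(1).$$

The assumption $N\kappa e^{-\kappa}\to0$ implies $N=o(e^{\ell(D_\pm)})$. The logarithms of both thresholds in Theorem 3.5 therefore equal $\kappa-\log(2\kappa)-1+o(1)$, and neither threshold depends on the input. ∎
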